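\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\Z}{\mathbb{Z}}

\title{Anti-lecture Hall Compositions and Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short combinatorial proof of the theorem of Chen, Sang and Shi which counts anti-lecture hall compositions with a bounded first entry by overpartitions under a congruence condition. We reflect every second entry of a composition in the interval allowed by its neighbors. A slight change in this reflection gives a sign-reversing involution, which shows that the generating function is a quotient of two theta series. The argument is the same for every bound, and the only result it quotes is Jacobi's triple product identity.

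\section{Introduction}

Our aim is to prove the Chen--Sang--Shi theorem on anti-lecture hall compositions by a single cancellation argument.

An anti-lecture hall composition is a sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of nonnegative integers, only finitely many of them nonzero, in which the ratios $\lambda_i/i$ are weakly decreasing. We write $|\lambda|=\lambda_1+\lambda_2+\cdots$ and $(a;q)_\infty=\prod_{i\geq0}(1-aq^i)$. These compositions are due to Corteel and Savage \cite{CS}, who found their generating function to be $(-q;q)_\infty/(q^2;q)_\infty$. This product also counts overpartitions with no non-overlined part equal to $1$. Here an overpartition \cite{CL} is a partition in which the first copy of each part size may carry an overline.

For $m\geq0$, let $F_m$ be the set of anti-lecture hall compositions with
\begin{equation}\label{chain}
m\geq\frac{\lambda_1}{1}\geq\frac{\lambda_2}{2}\geq\frac{\lambda_3}{3}\geq\cdots\geq0.
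\end{equation}
Chen, Sang and Shi \cite{CSS} discovered that the generating function remains a product under this bound.

\begin{thm}\label{main1}
For $k\geq3$,
\begin{equation}\label{product}
\sum_{\lambda\in F_{k-2}}q^{|\lambda|}
=\frac{(-q;q)_\infty}{(q;q)_\infty}\,(q;q^k)_\infty(q^{k-1};q^k)_\infty(q^k;q^k)_\infty.
\end{equation}
\end{thm}

Put $F_m(n)=\{\lambda\in F_m:|\lambda|=n\}$. This set is finite, because a zero entry can be followed only by zeros. Let $H_k(n)$ consist of the overpartitions of $n$ having no non-overlined part congruent to $0$, $1$ or $-1$ modulo $k$. For $k\geq3$ these three residues are distinct, so the right side of \eqref{product} is $\sum_n|H_k(n)|q^n$. Thus Theorem \ref{main1} says the following.

\begin{thm}\label{main2}
If $k\geq3$ and $n\geq0$, then $|F_{k-2}(n)|=|H_k(n)|$.
\end{thm}

The proof in \cite{CSS} treats even and odd $k$ separately. In each case a triangular array is dissected to obtain a multiple sum, which is evaluated by Andrews' multiple series extension of the Watson--Whipple transformation \cite{And75} and the triple product identity. For odd $k$, the same paper has a second proof resting on the Andrews--Gordon identity and two bijections of Corteel and Savage. Later, Corteel, Lovejoy and Savage \cite{CLS} obtained the theorem from a finite three-variable refinement, by deriving a recurrence and solving it with the same transformation of Andrews; see also \cite[Section 3]{Sav}.

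The proof below needs no multiple sum, recurrence or hypergeometric transformation, and the parity of $k$ plays no role in it. We show directly that
\begin{equation}\label{key}
\sum_{j\in\Z}(-1)^jq^{j^2}\cdot\sum_{\lambda\in F_m}q^{|\lambda|}
=\sum_{j\in\Z}(-1)^jq^{j^2+mj(j+1)/2},
\end{equation}
by evaluating one signed sum over $\Z\times F_m$ in two ways.

Two ideas are borrowed. The reflection of alternate entries, with the floor and ceiling identity \eqref{floor} that controls it, comes from the work of Bousquet-M\'elou and Eriksson \cite{BME1,BME2} on lecture hall partitions; see \cite[Section 5]{Sav}. The plan of using involutions first to prove a symmetry and then to cancel an alternating sum is familiar from proofs of character formulas, such as those of Littelmann \cite{Lit} and Stembridge \cite{Ste}. What we add is that, once $\lambda_1$ is bounded, the odd and the even reflection both act on the same set $F_m$, and that a shift in the last nonzero entry produces the cancellation.

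Our choice of weights was suggested by representation theory. The inequalities \eqref{chain} are a case of Nakashima's description \cite[Section 5]{Nak} of the highest weight crystals of type $A_1^{(1)}$, and in that language \eqref{key} is a principally specialized Weyl--Kac formula \cite[Chapter 10]{Kac}. None of this theory is used in the proof.

Section 2 reduces Theorem \ref{main1} to \eqref{key}. The reflections are defined in Section 3, and they are applied in Section 4 to prove \eqref{key}.

\section{A theta quotient for overpartitions}

We begin by rewriting the product in \eqref{product}. Recall Jacobi's triple product identity \cite[Theorem 2.8]{And76} in the form
\begin{equation}\label{jtp}
\sum_{j\in\Z}(-1)^jz^jq^{j(j-1)/2}=(z;q)_\infty(q/z;q)_\infty(q;q)_\infty.
\end{equation}

\begin{thm}\label{theta}
For $k\geq3$ and $m=k-2$, the right side of \eqref{product} equals
\[
\sum_{j\in\Z}(-1)^jq^{j^2+mj(j+1)/2}\Big/\sum_{j\in\Z}(-1)^jq^{j^2}.
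\]
\end{thm}

\pf
Replacing $(q,z)$ by $(q^k,q^{k-1})$ in \eqref{jtp} shows that the numerator is
$(q;q^k)_\infty(q^{k-1};q^k)_\infty(q^k;q^k)_\infty$. Replacing $(q,z)$ by $(q^2,q)$ shows that the denominator is
$(q;q^2)_\infty^2(q^2;q^2)_\infty=(q;q)_\infty/(-q;q)_\infty$.
\qed

\section{Reflections of anti-lecture hall compositions}

From now on $m\geq0$ is fixed. For $\lambda\in F_m$, set
\[
a_i=\left\lceil\frac{i\,\lambda_{i+1}}{i+1}\right\rceil\quad(i\geq0),\qquad
b_1=m,\qquad
b_i=\left\lfloor\frac{i\,\lambda_{i-1}}{i-1}\right\rfloor\quad(i\geq2).
\]
The two inequalities of \eqref{chain} on either side of $\lambda_i/i$ say exactly that $a_i\leq\lambda_i\leq b_i$.

\begin{defi}\label{def}
The composition $\sigma_o(\lambda)$ is obtained from $\lambda$ by replacing $\lambda_i$ with $a_i+b_i-\lambda_i$ for every odd $i$. The composition $\sigma_e(\lambda)$ is obtained by doing so for every even $i$.

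If $\lambda\neq0$ and $\lambda_\ell$ is its last nonzero entry, then $\tau(\lambda)$ is obtained by applying $\sigma_o$ if $\ell$ is odd, or $\sigma_e$ if $\ell$ is even, and then adding $1$ to the $\ell$-th entry.
\end{defi}

We follow the effect of these maps on the two sums
\[
x=\lambda_1+\lambda_3+\lambda_5+\cdots,\qquad y=\lambda_2+\lambda_4+\lambda_6+\cdots.
\]

\begin{thm}\label{reflect}
The maps $\sigma_o$ and $\sigma_e$ are involutions on $F_m$, and $\tau$ is an involution on $F_m\setminus\{0\}$ which preserves $\ell$. Put $\varepsilon=0$ for $\sigma_o$ and $\sigma_e$, and $\varepsilon=1$ for $\tau$. Then these maps send $(x,y)$ to
\begin{align}
&(m+2y-x+\varepsilon,\ y)&&\text{if the odd positions are reflected},\label{odd}\\
&(x,\ 2x-y+\varepsilon)&&\text{if the even positions are reflected}.\label{even}
\end{align}
\end{thm}

\pf
Freeze the entries of $\lambda$ in the positions of one parity, and call the other positions free. No two free positions are adjacent. Hence the members of $F_m$ with the given frozen entries are obtained by choosing, independently for each free position $i$, an integer in $[a_i,b_i]$. These intervals depend only on the frozen entries, and all but finitely many of them are $\{0\}$. The maps $\sigma_o$ and $\sigma_e$ reverse the interval at each free position, so they are involutions on $F_m$.

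Now let $\lambda_\ell$ be the last nonzero entry, and let the free positions have the parity of $\ell$. Then $a_\ell=0$, and $a_i=b_i=0$ for every free $i>\ell$. Requiring the last nonzero entry to stay in position $\ell$ therefore just shrinks the $\ell$-th interval from $[0,b_\ell]$ to $[1,b_\ell]$. The map $\tau$ reverses this smaller interval, since it sends $\lambda_\ell$ to $1+b_\ell-\lambda_\ell$, and it reverses the other free intervals as before. So $\tau$ preserves $\ell$ and is an involution on $F_m\setminus\{0\}$.

Finally, for every $h\geq1$ we have
\begin{equation}\label{floor}
a_{h-1}+b_{h+1}=\left\lceil\lambda_h-\frac{\lambda_h}{h}\right\rceil+\left\lfloor\lambda_h+\frac{\lambda_h}{h}\right\rfloor=2\lambda_h.
\end{equation}
Sum this over even $h$ and over odd $h$. Since $b_1=m$ and $a_0=0$, we get
\[
\sum_{i\ \mathrm{odd}}(a_i+b_i)=m+2y,\qquad\sum_{i\geq2\ \mathrm{even}}(a_i+b_i)=2x,
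\]
and \eqref{odd} and \eqref{even} follow.
\qed

For example, take $m=4$ and $\lambda=(4,7,9,6,3)$, with trailing zeros omitted. The intervals at positions $1,3,5$ are $[4,4]$, $[5,10]$, $[0,7]$, and those at positions $2,4,6$ are $[6,8]$, $[3,12]$, $[0,3]$. Hence
\[
\sigma_o(\lambda)=(4,7,6,6,4),\qquad\sigma_e(\lambda)=(4,7,9,9,3,3),\qquad\tau(\lambda)=(4,7,6,6,5).
\]
The pair $(x,y)=(16,13)$ goes to $(14,13)$, $(16,19)$ and $(15,13)$, respectively.

\section{The sign-reversing involution}

By Theorem \ref{theta}, it remains to establish the following statement.

\begin{thm}\label{signed}
Identity \eqref{key} holds for every $m\geq0$.
\end{thm}

\pf
For $j\in\Z$ and $\lambda\in F_m$, define
\[
w_j(\lambda)=(1-2j)x+(1+2j)y+\frac{mj(j+1)}{2},
\]
so that $w_0(\lambda)=|\lambda|$. We evaluate the sum
\[
S=\sum_{j\in\Z}\ \sum_{\lambda\in F_m}(-1)^jq^{\,j^2+w_j(\lambda)}
\]
in two ways.

\medskip
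\noindent Step 1. {\it The change in weight.}
Let $\mu$ be the image of $\lambda$ under one of the maps in Theorem \ref{reflect}. Put $j'=1-j$ if the odd positions are reflected, and $j'=-1-j$ if the even positions are reflected. In these two cases \eqref{odd} and \eqref{even} give
\begin{align*}
w_{1-j}(\mu)&=(2j-1)(m+2y-x+\varepsilon)+(3-2j)y+\frac{m(j-1)(j-2)}{2}\\
&=w_j(\lambda)+\varepsilon(2j-1),\\[3pt]
w_{-1-j}(\mu)&=(3+2j)x-(1+2j)(2x-y+\varepsilon)+\frac{mj(j+1)}{2}\\
&=w_j(\lambda)-\varepsilon(2j+1).
\end{align*}
In both cases, therefore,
\begin{equation}\label{weight}
w_{j'}(\mu)+\varepsilon j'^{\,2}=w_j(\lambda)+\varepsilon j^2.
\end{equation}

\medskip
\noindent Step 2. {\it The inner sum, by symmetry.}
Take $\varepsilon=0$ in \eqref{weight}. The bijections $\sigma_o$ and $\sigma_e$ show that $w_j$ has the same distribution on $F_m$ as $w_{1-j}$ and as $w_{-1-j}$. For $j\neq0$, one of the indices $1-j$ and $-1-j$ has absolute value $|j|-1$. By induction on $|j|$, every $w_j$ has the same distribution as $w_0$. In particular, $w_j$ is nonnegative and takes each value finitely often, so each power of $q$ arises from only finitely many pairs $(j,\lambda)$ in $S$. Moreover,
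\[
S=\sum_{j\in\Z}(-1)^jq^{j^2}\cdot\sum_{\lambda\in F_m}q^{|\lambda|}.
\]

\medskip
\noindent Step 3. {\it The double sum, by cancellation.}
For $\lambda\neq0$, match $(j,\lambda)$ with $(j',\tau(\lambda))$, where $j'=1-j$ if $\ell$ is odd and $j'=-1-j$ if $\ell$ is even. This is an involution, because $\tau$ is an involution preserving $\ell$. It reverses the sign, because $j+j'$ is odd. It preserves the exponent $j^2+w_j(\lambda)$, by \eqref{weight} with $\varepsilon=1$. Only the terms with $\lambda=0$ survive, and so
\[
S=\sum_{j\in\Z}(-1)^jq^{j^2+mj(j+1)/2}.
\]
Comparing the two expressions for $S$ gives \eqref{key}.
\qed

Theorems \ref{theta} and \ref{signed} together prove Theorem \ref{main1}, and with it Theorem \ref{main2}.

For example, when $m=2$ there are seven pairs $(j,\lambda)$ with $j^2+w_j(\lambda)=3$. Six of them cancel:
\begin{align*}
(0,(2,1))&\longleftrightarrow(-1,(2,4)),\\
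(0,(1,2))&\longleftrightarrow(-1,(1,1)),\\
(0,(1,1,1))&\longleftrightarrow(1,(2,1,1)).
\end{align*}
The seventh has $j=1$ and $\lambda=0$. It accounts for the term $-q^3$ in $\sum_j(-1)^jq^{2j^2+j}=1-q-q^3+q^6+\cdots$.

\end{document}
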